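\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_F}
\newcommand{\Ot}{\tilde O}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathsf{open}}
\newcommand{\dt}{\mathsf{dot}}
\newcommand{\cl}{\mathsf{close}}

\title{Tight Approximation Bounds for Subtrajectory Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\ell,\Delta)$-clustering of a trajectory $T$ with $n$ vertices is a set of curves, each with at most $\ell$ vertices, such that every point of $T$ lies on a subcurve within Fr\'echet distance $\Delta$ of one of them. If the smallest such clustering has size $k$, known algorithms find an $(\ell,4\Delta)$-clustering of size $O(k\log n)$. They thus pay the logarithmic factor of set cover even though they enlarge the radius.

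We prove that this factor is optimal. For every constant $\beta$, it is NP-hard to find an $(\ell,\beta\Delta)$-clustering whose size is within a factor $o(\log n)$ of $k$, already in dimension $O(\log n)$. In the plane we rule out the factor $\log^{1-\eps}n$, unless NP has quasi-polynomial time algorithms. We also show that the size need not depend on the length of $T$: a deterministic $\Ot(kn^3)$ time algorithm finds an $(\ell,O(\Delta))$-clustering of size $O(k\log(k\ell))$ in any dimension. This answers a question of van der Hoog, van der Horst and Ophelders (ICALP 2025), with an exponentially better dependence on $\ell$ than they asked for.
\end{abstract}

\section{Introduction}

Subtrajectory clustering asks for a few short patterns that together describe a long trajectory $T$ with $n$ vertices. The places where the patterns start and end are not given, so an algorithm has to segment and cluster at the same time. Several formulations under the Fr\'echet distance exist~\cite{BBGLL,AFMNPT,ABCD}. We study the covering formulation of Akitaya, Br\"uning, Chambers and Driemel~\cite{ABCD}. The patterns are \emph{reference curves} with at most $\ell$ vertices, and each point of $T$ must lie on a subcurve within Fr\'echet distance $\Delta$ of a reference curve. Let $k$ be the least number of reference curves in such an \emph{$(\ell,\Delta)$-clustering}.

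Computing $k$ is NP-hard~\cite{ABCD}, and the known algorithms relax both the size and the radius (Table~\ref{tab}). They come in two families. Akitaya et al.\ and Br\"uning, Conradi and Driemel~\cite{BCD} use random $\eps$-nets. Their size bounds are independent of $n$, but at least linear in $\ell$. Conradi and Driemel~\cite{CD23} use greedy set cover and obtain size $O(k\log n)$. Van der Hoog, van der Horst and Ophelders~\cite{HHO} reach that size with radius $4\Delta$ in $\Ot(kn^3)$ time, and Conradi and Driemel~\cite{CD25} reduce the time further. It is left open in~\cite{HHO} whether a deterministic algorithm can match the size $O(k\ell\log k)$ of~\cite{BCD}.

Behind all these bounds lies the question whether the logarithm is needed at all. For metric $k$-center it is not: doubling the radius allows a solution with exactly $k$ centers~\cite{Gon}. For clustering whole curves, tripling the radius has the same effect~\cite{BDGHKLS}. The published lower bounds do not decide the question for subtrajectories, as they concern exact solutions or small radius factors~\cite{ABCD,BDGHKLS}.

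\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
Size & Radius & Time & Source\\ \hline
\rule{0pt}{2.6ex}$O(k\ell^2\log(k\ell))$ & $19\Delta$ & depends on arc length, randomized & \cite{ABCD}\\
$O(k\ell\log k)$ & $11\Delta$ & $\Ot(kn^3\ell)$, randomized & \cite{BCD}\\
$O(k\log n)$ & $11\Delta$ & $\Ot(kn^4\ell+n^4\ell^2)$ & \cite{CD23}\\
$O(k\log n)$ & $4\Delta$ & $\Ot(kn^3)$ & \cite{HHO}\\
$O(k\log n)$ & $4\Delta$ & $\Ot(n^2\ell+\sqrt{k}\,n^{5/2})$ & \cite{CD25}\\
$O(k\log(k\ell))$ & $(12+\eps)\Delta$ & $\Ot(kn^3)$ & Thm.~\ref{thm:alg}\\ \hline
\rule{0pt}{2.6ex}$k\cdot o(\log n)$ & $O(\Delta)$ & NP-hard in dimension $O(\log n)$ & Thm.~\ref{thm:tight}\\
$k\log^{1-\eps}n$ & $\Delta\log^{\eps/10}n$ & quasi-NP-hard in the plane & Thm.~\ref{thm:plane}
\end{tabular}
\caption{Algorithms (top) and lower bounds (bottom). Here $\eps>0$ is any small constant, and $\Ot$ hides factors polylogarithmic in $n$.}
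\label{tab}
\end{table}

\paragraph{Results.}
For any sufficiently large constant radius factor, we determine the worst-case approximation factor for the size, up to a constant.
\begin{itemize}
\item A factor $\Omega(\log n)$ is necessary unless $\mathrm{P}=\mathrm{NP}$, whatever the constant in the radius, and even if the algorithm may use reference curves with $\ell^2$ vertices (Theorem~\ref{thm:tight}). Hence the size guarantees of~\cite{CD23,HHO,CD25} are optimal as functions of $n$.
\item That bound uses dimension $O(\log n)$. In the plane, a factor $\log^{1-\eps}n$ is impossible unless NP has quasi-polynomial time algorithms (Theorem~\ref{thm:plane}).
\item A factor $O(\log(k\ell))$ can be achieved deterministically in every dimension (Theorem~\ref{thm:alg}). Since $k\ell=O(n)$, this size bound is at least as good as those of both families, at the price of a larger constant in the radius. It answers the question of~\cite{HHO}.
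\item The dependence on $\ell$ cannot be dropped: no size bound that is a computable function of $k$ alone is achievable unless $\mathrm{FPT}=\mathrm{W[1]}$ (Corollary~\ref{cor:fpt}).
\end{itemize}

\paragraph{Methodology and contribution.}
The triangle inequality is what makes $k$-center easy, and any reduction from set cover has to overcome it. If a reference curve covers two parts of $T$, then each part contains a near-copy of everything in the other, and these copies have to be covered too. Our construction contains all such copies, but lets them \emph{fade}: every generation is smaller than the previous one by about $\Delta$. Early generations are covered by the intended solution. Late generations shrink to a point, which makes them free to cover and keeps the trajectory polynomial in size.

Our algorithm rounds a fractional clustering. We obtain the fractional clustering from the candidate curves of~\cite{HHO,CD25} by the reweighting method of Clarkson~\cite{Cla} and of Br\"onnimann and Goodrich~\cite{BG}, which also underlies~\cite{ABCD,BCD}. The new step is a packing lemma, in the spirit of Haussler's~\cite{Hau}. It uses the slack in the radius instead of a bound on the VC-dimension, and shows that $\mathrm{poly}(k\ell)$ points can stand in for all of $T$.

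\section{Preliminaries}

A \emph{curve} $P$ with $|P|=m$ vertices is a map $P\colon[1,m]\to\R^d$ that is affine between consecutive integers. We write $P[a,b]$ for its restriction to $[a,b]$, and denote concatenation by juxtaposition.

\paragraph{Fr\'echet distance.}
A \emph{matching} traverses two curves simultaneously, continuously and without backtracking. Its cost is the largest Euclidean distance between two points visited at the same time, and the \emph{Fr\'echet distance} $\dF$ is the least cost of a matching~\cite{AG}. It satisfies the triangle inequality. Matchings can be concatenated, and restricted to subcurves, without increasing the largest cost.

\paragraph{Input and output.}
We are given a curve $T$ with $n$ vertices, an integer $2\le\ell\le n$ and a radius $\Delta\ge0$. An interval $[a,b]\subseteq[1,n]$ is an \emph{$r$-occurrence} of a curve $P$ if $\dF(P,T[a,b])\le r$. The curve $P$ then \emph{$r$-covers} every $t\in[a,b]$. We adopt the terminology of~\cite{HHO}.

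\begin{definition}
An \emph{$(\ell,r)$-pathlet} $(P,\I)$ consists of a reference curve $P$ with $|P|\le\ell$ and a set $\I$ of $r$-occurrences of $P$. An \emph{$(\ell,r)$-clustering} is a set of $(\ell,r)$-pathlets whose intervals together cover $[1,n]$. We write $k$ for the least size of an $(\ell,\Delta)$-clustering.
\end{definition}

Cutting $T$ into subcurves with at most $\ell$ vertices shows that $k\ell=O(n)$. Running times refer to the real RAM and omit factors polynomial in $d$. Our hard instances have rational coordinates.

\paragraph{Hypergraphs.}
An \emph{$f$-partite hypergraph} $G$ has a vertex set $V$ that is partitioned into classes $V_1,\dots,V_f$, and a nonempty set $E\subseteq V_1\times\dots\times V_f$ of \emph{hyperedges}. We assume that $|V|\ge2$ and that every vertex lies in a hyperedge. A \emph{hitting set} contains a vertex of every hyperedge, and $\tau(G)$ is the least size of a hitting set.

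\section{Outline}

The first three steps give the lower bounds. The last two give the algorithm and can be read independently.

\begin{enumerate}
\item In Section~\ref{sec:construction} we turn a hypergraph $G$ into a trajectory. Every hyperedge becomes a word that lists its vertices $R$ times. The trajectory traverses the tree of \emph{all} strings, including those that switch from one word to another. A string is drawn with an amplitude that drops by one with every switch.
\item In Section~\ref{sec:hitting} we relate clusterings to hitting sets. Two subtrees with the same depth, last symbol and number of switches give curves at distance at most $1$. A string with fewer than $R$ switches contains an entire hyperedge. Together these facts give a clustering of size $O(R^2\tau(G))$. Conversely, markers between the subtrees ensure that one pathlet of radius $R/10$ only serves hyperedges with a common vertex.
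\item In Section~\ref{sec:lower} we apply this reduction to known hard hypergraphs.
\item In Section~\ref{sec:rounding} we round fractional clusterings. Four reference curves that cover a point, together with three approximate positions on them, determine the trajectory around that point up to a constant factor in the radius. This bounds the number of essentially different points.
\item In Section~\ref{sec:algorithm} we compute a fractional clustering and assemble the algorithm.
\end{enumerate}

\section{From hypergraphs to trajectories}
\label{sec:construction}

Fix an $f$-partite hypergraph $G$ and an integer $\beta\ge1$. We set
\[
\Delta=1,\qquad R=10\beta,\qquad h=fR,\qquad N=|V|+|E|.
\]

\paragraph{Words and amplitudes.}
The \emph{word} of a hyperedge $e=(v_1,\dots,v_f)$ is
\[
w_e=(v_1v_2\cdots v_f)^R\,e .
\]
It consists of $R$ \emph{rounds} of $f$ positions each, followed by the single symbol $e$ at position $h+1$. For $j\le h$, let $\Sigma_j$ be the class $V_i$ with $i\equiv j\pmod f$, and let $\Sigma_{h+1}=E$.

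A \emph{string} on positions $i,\dots,j$ is an element of $\Sigma_i\times\dots\times\Sigma_j$. It is \emph{genuine} if it agrees with some word $w_e$ on these positions. Let $c(x)$ be the least number of genuine strings into which a string $x$ can be cut, with $c(x)=0$ if $x$ is empty. This number is finite, because single symbols are genuine. If a string $y$ starts at the position after $x$ ends, then
\begin{equation}
\label{eq:cost}
c(x)+c(y)-1\le c(xy)\le c(x)+c(y).
\end{equation}
The upper bound follows by concatenating decompositions. The lower bound holds because cutting a decomposition of $xy$ after $x$ splits at most one genuine string, into two genuine strings.

A \emph{node} is a nonempty string that starts at position $1$, and its \emph{depth} is its length. The nodes form a forest under the prefix order. Nodes of depth $h+1$ are \emph{leaves}, and the others are \emph{inner} nodes.

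\begin{definition}
The \emph{amplitude} of a node $x$ is $a(x)=\max\{0,\;R+1-c(x)\}$.
\end{definition}

Amplitudes never increase from a node to its children. Every nonempty prefix of a word $w_e$ has amplitude $R$.

\paragraph{Letters.}
We use three \emph{marker symbols} $\op$, $\dt$ and $\cl$. For every symbol $\sigma\in\{\op,\dt,\cl\}\cup E$ and amplitude $a\in\{0,\dots,R\}$ we define a \emph{letter} $\gamma_\sigma(a)$. This is a curve that starts and ends at the origin and has a distinguished point, its \emph{tip}. There are two versions.

In the \emph{star version}, we choose unit vectors $u_\sigma\in\R^d$ with pairwise inner products at most $1/2$. The letter $\gamma_\sigma(a)$ goes straight to its tip $au_\sigma$ and back. To find the vectors, let $d$ be the least square that is at least $8\ln(|E|+3)$. Greedily pick vectors from $\{\pm1/\sqrt d\}^d$ that pairwise differ in at least $d/4$ coordinates. By Hoeffding's inequality, each pick excludes at most a fraction $e^{-d/8}$ of all vectors. So we find $|E|+3$ vectors in polynomial time.

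In the \emph{planar version}, the marker letters are defined in the same way, with $u_\op=(0,1)$, $u_\dt=(-1,0)$ and $u_\cl=(0,-1)$. For the $i$-th hyperedge $e$, the letter $\gamma_e(a)$ has the vertices
\[
(0,0),\quad(4iR-R,0),\quad(4iR,a),\quad(4iR+R,0),\quad(4(|E|+1)R,0),\quad(0,0),
\]
and its tip is $(4iR,a)$. It runs along the horizontal axis and back, with one bump whose location identifies $e$.

\begin{observation}
\label{obs:letters}
Both versions have the following properties.
\begin{enumerate}
\item[(a)] $\dF(\gamma_\sigma(a),\gamma_\sigma(a'))\le|a-a'|$.
\item[(b)] The curves $\gamma_e(0)$ with $e\in E$ are equal up to reparameterization.
\item[(c)] The tip of $\gamma_\sigma(a)$ has distance at least $a/2$ from every letter with a symbol other than $\sigma$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), match corresponding vertices and interpolate. Property (b) is immediate. For (c) in the star version, $\|au_\sigma-bu_{\sigma'}\|^2\ge a^2-ab+b^2\ge 3a^2/4$ for all $b\ge0$. In the planar version, the tip has distance at least $a$ from the nonnegative horizontal axis and from the marker letters with other symbols, and at least $3R$ from the bumps of other symbols.
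\end{proof}

\paragraph{The trajectory.}
Number the pairs $(j,v)$ with $j\le h$ and $v\in\Sigma_j$ from $1$ to $R|V|$. Let $x$ be an inner node of depth $j$ with last symbol $v$, and let $\nu$ be the number of $(j,v)$. The \emph{marker} of $x$ is
\[
M_x=\gamma_\op(a(x))\;\gamma_\dt(a(x))^{\nu}\;\gamma_\cl(a(x)).
\]
Thus the number of dots in a marker reveals the depth and the last symbol of its node.

We define a curve $T_x$ for every node $x$. If $x$ is a leaf with last symbol $e$, then $T_x=\gamma_e(a(x))$. If $x$ is an inner node of depth $j$, and $\sigma_1,\dots,\sigma_p$ lists $\Sigma_{j+1}$ in a fixed order, then
\[
T_x=M_x\,T_{x\sigma_1}\,M_x\,T_{x\sigma_2}\,M_x\cdots M_x\,T_{x\sigma_p}\,M_x .
\]
In the star version, letters of amplitude $0$ are constant curves and contribute no vertices.

Let $\ell$ be the largest number of vertices of any $T_x$. The trajectory $T$ is the concatenation of the curves $T_x$ over all nodes $x$ of depth $1$, where any two consecutive ones are joined by the \emph{separator} $Z=\gamma_\dt(R)^{\ell^2}$.

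\begin{lemma}
\label{lem:size}
We have $N\le n\le(RN)^{O(R)}$ in the star version, and $N\le n\le|V|^{O(fR)}$ in the planar version. In both cases, $T$ can be constructed in time polynomial in the upper bound.
\end{lemma}
\begin{proof}
Every vertex and every hyperedge is the last symbol of a node of amplitude $R$, so $n\ge N$. A node contributes one letter if it is a leaf, and at most $N+1$ markers of at most $RN+2$ letters otherwise. Moreover, $n=O(N\ell^2)$. So it suffices to count the contributing nodes.

In the star version, only nodes $x$ with $c(x)\le R$ contribute. Such a node is determined by at most $R$ genuine strings, each given by a hyperedge and a last position. So there are at most $R((h+1)|E|)^R$ of them. We enumerate them by a depth-first search that stops at amplitude $0$, computing $c$ by dynamic programming. In the planar version we count all nodes. There are at most $(h+1)|V|^h|E|$ of them, and $|E|\le|V|^f$.
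\end{proof}

\section{Clusterings and hitting sets}
\label{sec:hitting}

The arguments in this section apply to both versions. We first turn a hitting set into a clustering.

\begin{lemma}
\label{lem:complete}
The trajectory $T$ has an $(\ell,1)$-clustering of size at most $2R^2\tau(G)$.
\end{lemma}
\begin{proof}
The \emph{type} of an inner node $x$ is the triple $(j,v,b)$ of its depth, its last symbol and $b=c(x)$. Let $x$ and $x'$ have the same type. Counting letters of amplitude $0$, the curves $T_x$ and $T_{x'}$ consist of letters with the same sequence of symbols. Corresponding letters have amplitudes $a(xy)$ and $a(x'y)$ for some possibly empty string $y$. By~\eqref{eq:cost}, both $c(xy)$ and $c(x'y)$ lie in $\{b+c(y)-1,\,b+c(y)\}$. So the amplitudes differ by at most $1$, and Observation~\ref{obs:letters}(a) gives $\dF(T_x,T_{x'})\le1$.

Let $H$ be a smallest hitting set. We use the following reference curves:
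\begin{enumerate}
\item the $3(R+1)$ marker letters and one curve $\gamma_e(0)$;
\item one curve $T_x$ for every type $(j,v,b)$ that occurs and has $v\in H$ and $b\le R$.
\end{enumerate}
All of them have at most $\ell$ vertices. A vertex lies in $\Sigma_j$ for exactly $R$ values of $j$, so we use at most $3R+4+R^2|H|\le2R^2\tau(G)$ curves.

The first group covers the separators, the markers, and the leaves of amplitude $0$. Any other leaf $x$ has $c(x)\le R$, so it splits into genuine strings with at most $R-1$ cuts. One of its $R$ rounds has no cut in its interior. This round lists the vertices of a hyperedge, and so it contains some $v\in H$, say at position $j$. The prefix $x'$ of $x$ of length $j$ has type $(j,v,b)$ with $b\le R$. Hence a curve of the second group $1$-covers all of $T_{x'}$, which includes $T_x$.
\end{proof}

For the converse, we show that a marker of full amplitude can be recognized in spite of the larger radius.

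\begin{lemma}
\label{lem:marker}
Let $M$ be a marker of amplitude $R$ with $\nu$ dots, and let $Y$ be a subcurve of $T$ with $\dF(M,Y)\le2\beta$. Then $Y$ meets the interior of a marker of $T$ with exactly $\nu$ dots.
\end{lemma}
\begin{proof}
Put $\delta=2\beta$, so that $R=5\delta$, and fix a matching of cost at most $\delta$. By Observation~\ref{obs:letters}(c), on either curve, the tip of a marker letter of amplitude $a\ge4\delta$ is matched to a point of norm at least $a-\delta\ge3\delta$ on a letter with the same symbol.

Moreover, two different such tips are matched into different letters. Indeed, between the two tips their curve visits the origin, which is matched to a point of norm at most $\delta$. But along a single marker letter, the norm never falls and then rises again.

The opening tip of $M$ is matched into the opening letter of some marker $M'$, which therefore has amplitude at least $4\delta$. Let $\nu'$ be the number of dots of $M'$. The closing tip of $M$ is matched into a later closing letter, so $Y$ passes through all dots of $M'$. Their tips are matched into distinct dots of $M$, and thus $\nu'\le\nu$.

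The $\nu$ dot tips of $M$ are matched into distinct dots of $T$ that follow the opening letter of $M'$. Suppose that one of these dots lies beyond $M'$. Then $Y$ passes the closing tip of $M'$ first. That tip is matched into the closing letter of $M$, which comes after all dots of $M$. This contradicts the monotonicity of the matching. So all $\nu$ dots lie in $M'$, and $\nu\le\nu'$.
\end{proof}

\begin{lemma}
\label{lem:sound}
Every $(\ell^2,\beta)$-clustering of $T$ has size at least $\tau(G)$.
\end{lemma}
\begin{proof}
First, no interval of a pathlet contains a separator. Otherwise, the projection of its reference curve onto $u_\dt$ would alternate between values at most $\beta$ and values at least $R-\beta>\beta$, rising and falling $\ell^2$ times each. That takes at least $2\ell^2$ edges.

For $e\in E$, let $t_e$ be the parameter of the tip of the letter $T_{w_e}=\gamma_e(R)$. Assign $e$ to a pathlet that has an interval $I_e\ni t_e$. We use the following property.
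\begin{quote}
$(\ast)$ Suppose that $I_e$ meets the part $T_x$ of the trajectory, where the node $x$ is not a prefix of $w_e$. Then $I_e$ contains an entire marker of a prefix of $w_e$ whose depth is less than that of $x$.
\end{quote}
To see this, let $z$ be the longest common prefix of $x$ and $w_e$. It is shorter than both. If $z$ were empty, a separator would lie between $T_x$ and $t_e$, and $I_e$ would contain it. So $z$ is a node, and $x$ and $w_e$ lie in the subtrees of different children of $z$. Hence a copy of $M_z$ lies between $T_x$ and $t_e$.

Let $E'$ be the nonempty set of hyperedges assigned to some pathlet. We show that they have a common vertex. This proves the lemma, because these vertices form a hitting set. By the triangle inequality, $\dF(T[I_e],T[I_{e'}])\le2\beta$ for all $e,e'\in E'$.

\emph{Case 1: for some $e\in E'$, the interval $I_e$ contains an entire marker of a prefix of $w_e$.}
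Choose $e$ and the prefix so that the depth $j$ of the prefix is as small as possible, and let $v$ be its last symbol. Its marker has amplitude $R$. Consider any $e'\in E'$. Restricting a matching to this marker and applying Lemma~\ref{lem:marker}, we find that $I_{e'}$ meets a marker with the same number of dots. That marker belongs to a node $x$ of depth $j$ with last symbol $v$. If $x$ were not a prefix of $w_{e'}$, then $(\ast)$ would contradict the minimality of $j$. So $w_{e'}$ has the symbol $v$ at position $j$, and $v$ is a vertex of $e'$.

\emph{Case 2: there is no such $e$.}
Suppose that $E'$ contains distinct hyperedges $e$ and $e'$. Then $T[I_{e'}]$ has a point within distance $2\beta<R/2$ of the tip $T(t_e)$. By Observation~\ref{obs:letters}(c), this point lies on a letter with symbol $e$. That letter is $T_x$ for a leaf $x\neq w_{e'}$, and $(\ast)$ contradicts the assumption of this case. So $E'$ consists of a single hyperedge.
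\end{proof}

Combining Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we obtain our reduction.

\begin{theorem}
\label{thm:reduction}
In both versions, the instance $(T,\ell,\Delta)$ has $k\le200\beta^2\tau(G)$, while every $(\ell^2,\beta\Delta)$-clustering of $T$ has size at least $\tau(G)$.
\end{theorem}

\section{Lower bounds}
\label{sec:lower}

We start from three known hardness results.

\begin{fact}[\cite{RS,DS}]
\label{fact:sc}
There is a constant $c_0>0$ for which it is NP-hard to approximate the optimum of set cover within a factor $c_0\ln N_0$, where $N_0$ is the number of elements plus the number of sets.
\end{fact}

\begin{fact}[\cite{KLM}]
\label{fact:klm}
For every computable function $g$ with $g(s)\ge s$, it is $\mathrm{W[1]}$-hard with parameter $s$ to distinguish set cover instances with optimum at most $s$ from those with optimum more than $g(s)$.
\end{fact}

\begin{fact}[\cite{SS}]
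\label{fact:ss}
For all $q\ge4$ and $\eta>0$, it is NP-hard to approximate $\tau(G)$ within a factor $\frac q2-1+\frac1{2q}-\eta$ on $q$-partite hypergraphs whose partition is given.
\end{fact}

Fact~\ref{fact:klm} is proved for the special case of dominating set. The vertex weights in the proof of Fact~\ref{fact:ss} are removed in the usual way, by replacing each vertex with a proportional number of copies.

\paragraph{Logarithmic dimension.}
In the star version, $n$ is polynomial in $N$ no matter how many classes $G$ has. We can therefore encode an arbitrary set cover instance.

\begin{theorem}
\label{thm:tight}
There is a constant $c>0$ such that the following holds for every integer $\beta\ge1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm computes an $(\ell^2,\beta\Delta)$-clustering of size at most $c\beta^{-3}k\ln n$ for all instances with sufficiently large $n$. This holds already in dimension $O(\log n)$.
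\end{theorem}
\begin{proof}
Take a set cover instance with sets $S_1,\dots,S_f$ and universe $U=\bigcup_iS_i$. Create one hyperedge for every $u\in U$. Its $i$-th vertex is $S_i$ if $u\in S_i$, and a private vertex $(i,u)$ otherwise. The class $V_i$ consists of the vertices that appear in the $i$-th place. A set cover is a hitting set. Conversely, in a hitting set we may replace a private vertex $(i,u)$ by any set that contains $u$. So $\tau=\tau(G)$ is the set cover optimum, and $N=O(N_0^2)$.

If $N$ is bounded by a constant, we compute $\tau$ directly. Otherwise we build the star version. By Lemma~\ref{lem:size} this takes polynomial time, $n$ is large, the dimension is $O(\log n)$, and $\ln n\le c_1\beta\ln N_0$ for an absolute constant $c_1$. By Theorem~\ref{thm:reduction}, the algorithm would return a clustering $C$ with
\[
\tau\le|C|\le c\beta^{-3}\cdot200\beta^2\tau\cdot c_1\beta\ln N_0=200\,c\,c_1\,\tau\ln N_0 .
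\]
For $c=c_0/(200c_1)$, Fact~\ref{fact:sc} then gives $\mathrm{P}=\mathrm{NP}$.
\end{proof}

Since $k\ell=O(n)$, the theorem also excludes any factor $o(\log(k\ell))$. The reduction changes the optimum only by a constant factor, which has a second consequence.

\begin{corollary}
\label{cor:fpt}
Let $\beta\ge1$ be an integer and $g$ a computable function. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no polynomial-time algorithm computes an $(\ell,\beta\Delta)$-clustering of size at most $g(k)$ for all instances of dimension $O(\log n)$.
\end{corollary}
\begin{proof}
We may assume that $g$ is non-decreasing and $g(s)\ge s$. On the instances above, the output has size between $\tau$ and $g(200\beta^2\tau)$. This distinguishes $\tau\le s$ from $\tau>g(200\beta^2s)$, and Fact~\ref{fact:klm} applies.
\end{proof}

\paragraph{The plane.}
In the planar version, $\log n$ grows linearly with $f$. So we need hypergraphs whose hardness factor is close to $f$, while $\log|V|$ is much smaller than $f$. A standard composition provides them.

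For hypergraphs $G$ and $G'$, let $G\circ G'$ have the vertex set $V\times V'$. To form a hyperedge, choose a hyperedge $e$ of $G$, choose a hyperedge $e'_v$ of $G'$ for every $v\in e$, and take $\bigcup_{v\in e}\{v\}\times e'_v$. If $G$ is $f$-partite and $G'$ is $f'$-partite, then $G\circ G'$ is $ff'$-partite with classes $V_i\times V'_j$.

\begin{lemma}
\label{lem:product}
$\tau(G\circ G')=\tau(G)\,\tau(G')$.
\end{lemma}
\begin{proof}
The product of two hitting sets is a hitting set. Conversely, let $X$ be a hitting set of $G\circ G'$. Let $H$ be the set of all $v\in V$ for which $X_v=\{v':(v,v')\in X\}$ is a hitting set of $G'$. If a hyperedge $e$ of $G$ avoided $H$, we could choose $e'_v$ disjoint from $X_v$ for every $v\in e$, and obtain a hyperedge that avoids $X$. So $|H|\ge\tau(G)$, and $|X|\ge|H|\,\tau(G')$.
\end{proof}

\begin{theorem}
\label{thm:plane}
Let $0<\eps<1$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}(n)})$, no polynomial-time algorithm computes an $(\ell^2,\Delta\log^{\eps/10}n)$-clustering of size at most $k\log^{1-\eps}n$ for all trajectories in $\R^2$ with sufficiently large $n$.
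\end{theorem}
\begin{proof}
Fix an integer $q$ with $q^{\eps/2}\ge8$. Let $G$ be a $q$-partite hypergraph with $m$ vertices, where $m$ is large, and let $\tau=\tau(G)$. Let $t$ be the least integer with $f:=q^t\ge(\log m)^{24/\eps}$. The $t$-fold composition of $G$ with itself is $f$-partite and has $m^t$ vertices. By Lemma~\ref{lem:product}, its smallest hitting set has size $\tau^t$.

We build the planar version for this hypergraph with $\beta=\lceil f^{\eps/8}\rceil$. Both $t$ and $\log m$ are at most $f^{\eps/24}$. So Lemma~\ref{lem:size} gives
\[
\log n=O(f\beta t\log m)=O(f^{1+5\eps/24}),
\]
and hence $\log n\le f^{1+\eps/4}$. As $f$ is polylogarithmic in $m$, the construction and the supposed algorithm take quasi-polynomial time.

The returned clustering $C$ has radius $\log^{\eps/10}n\le f^{\eps/8}\le\beta$. By Theorem~\ref{thm:reduction},
\[
\tau^t\le|C|\le200\beta^2\,f^{(1+\eps/4)(1-\eps)}\,\tau^t=O(f^{1-\eps/2})\,\tau^t .
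\]
Since $t\to\infty$ with $m$, taking $t$-th roots yields $\tau\le|C|^{1/t}\le2q^{1-\eps/2}\tau\le\frac q4\tau$. As $\frac q4<\frac q2-1$, this approximation is NP-hard by Fact~\ref{fact:ss}.
\end{proof}

\section{Rounding fractional clusterings}
\label{sec:rounding}

We now turn to the upper bound. From here on, $T$ is an arbitrary trajectory in $\R^d$.

\begin{definition}
A \emph{fractional $(\ell,r)$-clustering} is a finite set $\cP$ of curves with at most $\ell$ vertices, together with weights $\omega\colon\cP\to\R_{\ge0}$, such that for every $t\in[1,n]$ the set $A(t)$ of curves that $r$-cover $t$ has weight at least $1$. Its \emph{value} is $K=\omega(\cP)$.
\end{definition}

Fix a fractional $(\ell,r)$-clustering and some $\eps\in(0,1]$, and let $r'=(3+\eps)r$.

\paragraph{Frames.}
Consider a point $t\in[1,n]$. For every $P\in A(t)$, fix an $r$-occurrence $[a_P,b_P]\ni t$ and a matching of cost at most $r$ between $P$ and $T[a_P,b_P]$. Sort $A(t)$ in four ways: by increasing $a_P$, by decreasing $a_P$, by increasing $b_P$, and by decreasing $b_P$. Let $A_i(t)$ be the shortest prefix of the $i$-th order that has weight at least $1/5$. A \emph{frame} of $t$ is a tuple
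\[
(P_1,P_2,P_3,P_4)\in A_1(t)\times A_2(t)\times A_3(t)\times A_4(t).
\]
The set $F(t)$ of \emph{typical} curves is what remains of $A(t)$ after removing, for every $i$, all curves of $A_i(t)$ but the last. Each of the four removed sets weighs less than $1/5$, so $\omega(F(t))\ge1/5$.

For a frame of $t$, let $y=\max_ia_{P_i}$ and $z=\min_ib_{P_i}$. A typical curve $P$ comes no earlier than $P_i$ in the $i$-th order. So $a_{P_1}\le a_P\le a_{P_2}$ and $b_{P_3}\le b_P\le b_{P_4}$, and therefore
\begin{equation}
\label{eq:frame}
a_{P_1}\le a_P\le y\le t\le z\le b_P\le b_{P_4}\qquad\text{for all }P\in F(t).
\end{equation}

\paragraph{Signatures.}
All four occurrences of the frame contain $[y,z]$. Let $s_1\le s_2$ be parameters of $P_1$ that are matched to $y$ and $z$, and let $s_3$ be a parameter of $P_4$ that is matched to $z$. The points $T(y)$ and $T(z)$ each lie within distance $r$ of one of the eight endpoints of $P_1,\dots,P_4$. Hence $P_1(s_1)$, $P_1(s_2)$ and $P_4(s_3)$ each lie within distance $2r$ of one of these endpoints. This lets us discretize the three parameters even if the curves have very long edges.

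On each edge of $P_1$ or $P_4$, the points within distance $2r$ of a given endpoint form a segment of length at most $4r$. Cut the parameter interval of each such segment into $\lceil4/\eps\rceil$ equal closed \emph{pieces}. The image of a piece has diameter at most $\eps r$. Each of the two curves has at most $8\ell\lceil4/\eps\rceil\le40\ell/\eps$ pieces, and these depend only on the four curves, not on $t$. The \emph{signature} of $t$ in the frame is a triple of pieces that contain $s_1$, $s_2$ and $s_3$, with ties broken arbitrarily.

\begin{lemma}
\label{lem:shift}
Let $s_1\le s_2$ and $s_1'\le s_2'$ be parameters of $Q\in\{P_1,P_4\}$ such that $s_i$ and $s_i'$ lie in a common piece for $i=1,2$. Then $\dF(Q[s_1,s_2],Q[s_1',s_2'])\le\eps r$.
\end{lemma}
\begin{proof}
Let $\theta$ sweep the domain of $Q$, and match the point of $[s_1,s_2]$ nearest to $\theta$ with the point of $[s_1',s_2']$ nearest to $\theta$. While $\theta\le\max(s_1,s_1')$, both parameters lie between $s_1$ and $s_1'$. Afterwards they are $\min(\theta,s_2)$ and $\min(\theta,s_2')$, which are equal or both lie between $s_2$ and $s_2'$. So matched parameters are always equal or in a common piece.
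\end{proof}

\begin{lemma}
\label{lem:transfer}
If $t$ and $t'$ have a common frame, and the same signature in it, then every curve of $F(t)$ $r'$-covers $t'$.
\end{lemma}
\begin{proof}
We mark the quantities that belong to $t'$ with primes. Consider the three rows
\[
\begin{array}{llll}
T[a_{P_1},y], & P_1[1,s_1], & P_1[1,s_1'], & T[a'_{P_1},y'];\\[2pt]
T[y,z], & P_1[s_1,s_2], & P_1[s_1',s_2'], & T[y',z'];\\[2pt]
T[z,b_{P_4}], & P_4[s_3,|P_4|], & P_4[s_3',|P_4|], & T[z',b'_{P_4}].
\end{array}
\]
In each row, consecutive curves have Fr\'echet distance at most $r$, $\eps r$ and $r$. The outer bounds come from restricting the fixed matchings. The middle bound is Lemma~\ref{lem:shift}, as the endpoints of $P_1$ and $P_4$ lie in pieces too.

Concatenating the three rows gives a matching of cost at most $(2+\eps)r$ between $T[a_{P_1},b_{P_4}]$ and $T[a'_{P_1},b'_{P_4}]$ that matches $[y,z]$ to $[y',z']$. Let $P\in F(t)$. By~\eqref{eq:frame}, we can restrict this matching to one between $T[a_P,b_P]$ and a subcurve $T[a',b']$ with $[a',b']\supseteq[y',z']\ni t'$. Then $\dF(P,T[a',b'])\le r+(2+\eps)r=r'$.
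\end{proof}

We can now bound the number of essentially different points. Let
\[
m^*=625\,K^4\,(40\ell/\eps)^3 .
\]

\begin{lemma}[Packing]
\label{lem:packing}
Let $t_1,\dots,t_m$ be points such that, whenever $i<j$, some curve of $F(t_i)$ does not $r'$-cover $t_j$. Then $m\le m^*$.
\end{lemma}
\begin{proof}
Give each tuple in $\cP^4$ the product of its four weights. All tuples together weigh $K^4$, and the frames of any one point weigh at least $5^{-4}$. By Lemma~\ref{lem:transfer}, the points $t_i$ that share a given frame have distinct signatures in it. So a tuple is a frame of at most $(40\ell/\eps)^3$ of the points. Double counting gives $m\cdot5^{-4}\le K^4(40\ell/\eps)^3$.
\end{proof}

\paragraph{The rounding procedure.}
We maintain a list $t_1,\dots,t_m$ of points, which is initially empty, and repeat two steps.
\begin{enumerate}
\item Compute a set $H\subseteq\cP$ that meets each of $F(t_1),\dots,F(t_m)$. To do so, start from $H=\emptyset$ and keep adding a curve that lies in the largest number of sets not yet met.
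\item If $H$ $r'$-covers $[1,n]$, return $H$. Otherwise append a point that $H$ does not $r'$-cover.
\end{enumerate}
Frames and signatures appear only in the analysis.

\begin{theorem}
\label{thm:rounding}
Given a fractional $(\ell,r)$-clustering of value $K$, the procedure appends at most $m^*$ points. It returns the reference curves of an $(\ell,(3+\eps)r)$-clustering of size at most $5K\ln m^*+1=O(K\log(K\ell/\eps))$.
\end{theorem}
\begin{proof}
When $t_j$ is appended, the current set $H$ contains a curve of $F(t_i)$ for every $i<j$, and that curve does not $r'$-cover $t_j$. By Lemma~\ref{lem:packing}, the list never has more than $m^*$ points, so the procedure stops.

Every set $F(t_i)$ has weight at least $1/5$, out of a total of $K$. By averaging, in each greedy step some curve lies in at least a fraction $1/(5K)$ of the sets not yet met. After more than $5K\ln m$ steps, no set remains.
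\end{proof}

\section{Subtrajectory clustering}
\label{sec:algorithm}

It remains to find a fractional clustering of value $O(k)$. We use three deterministic subroutines from earlier work.

\begin{fact}[\cite{HHO}, in the form given in~\cite{CD25}]
\label{fact:cand}
In $\Ot(n^2)$ time one can compute a set $\cP$ of $O(n^2\log n)$ curves with at most $\ell$ vertices, of which some subset of size at most $8k$ $4\Delta$-covers $[1,n]$. All but $O(n\log n)$ of the curves are segments.
\end{fact}

\begin{fact}[{\cite[Sections 7 and 8]{HHO}}]
\label{fact:cov}
Given a curve $P$ and a radius $r$, one can compute in $\Ot(n|P|)$ time a set of $O(n)$ $r$-occurrences of $P$ whose union is the set of all points that $P$ $r$-covers.
\end{fact}

\begin{fact}[\cite{HHO}]
\label{fact:hho}
An $(\ell,4\Delta)$-clustering of size $O(k\log n)$ can be computed in $O(kn^3\log^4n)$ time.
\end{fact}

The sweep behind Fact~\ref{fact:cov} is described in~\cite{HHO} for subcurves of a simplification of $T$, but it only uses the free space diagram of $P$ and $T$. The next lemma is the standard reweighting argument~\cite{Cla,BG}.

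\begin{lemma}
\label{lem:fractional}
A fractional $(\ell,4\Delta)$-clustering of value at most $32k$ can be computed in $\Ot(kn^3)$ time.
\end{lemma}
\begin{proof}
Let $\cP$ be the set of Fact~\ref{fact:cand}. Its curves have $\Ot(n^2)$ vertices in total. We compute their $4\Delta$-occurrences with Fact~\ref{fact:cov} and sort all interval endpoints, in $\Ot(n^3)$ time.

For $\kappa=1,2,4,\dots$ we run the following process. Give every curve weight $1$. While some point $t$ has $\omega(A(t))<\omega(\cP)/(2\kappa)$, double the weights of the curves in $A(t)$. One sweep over the sorted endpoints finds such a point if there is one. We abandon $\kappa$ once there have been more than $6\kappa\ln|\cP|$ doublings. If the process stops before that, scaling the weights to a total of $2\kappa$ gives a fractional clustering of value $2\kappa$.

Suppose that $\kappa\ge8k$. Then some $\kappa$ or fewer curves cover $[1,n]$, and every doubling affects at least one of them. After $i$ doublings,
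\[
2^{i/\kappa}\le\omega(\cP)\le|\cP|\Bigl(1+\frac1{2\kappa}\Bigr)^{i}\le|\cP|\,e^{i/(2\kappa)},
\]
and so $i<6\kappa\ln|\cP|$. Hence we succeed for some $\kappa\le16k$, after $O(k\log n)$ sweeps in total.
\end{proof}

\begin{theorem}
\label{thm:alg}
For every trajectory $T$ with $n$ vertices in $\R^d$ and every $\eps\in(0,1]$, an $(\ell,(12+\eps)\Delta)$-clustering of size $O(k\log(k\ell/\eps))$ can be computed deterministically in $\Ot(kn^3)$ time. The constant in the size bound does not depend on $d$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:fractional}, and define $m^*$ for the resulting value $K\le32k$ with $\eps/4$ in place of $\eps$. If $m^*>\sqrt n$, then $\log n=O(\log(k\ell/\eps))$, and Fact~\ref{fact:hho} gives the desired clustering.

Otherwise we round. By Theorem~\ref{thm:rounding}, the radius is $(3+\eps/4)\cdot4\Delta$ and the size is as claimed. There are at most $\sqrt n+1$ iterations, and each performs three tasks. It computes one new set $F(t)$ from the stored occurrences, by binary search and sorting, in $\Ot(n^2)$ time. It runs the greedy step on at most $\sqrt n$ subsets of $\cP$, keeping one counter per curve, in $\Ot(n^{5/2})$ time. Finally, it tests the at most $\sqrt n$ curves of $H$ with Fact~\ref{fact:cov}, in $\Ot(n^{3/2}\ell)$ time, which also yields the intervals of the pathlets. The rounding thus takes $\Ot(n^3)$ time.
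\end{proof}

\section{Conclusion}

With a constant-factor relaxation of the radius, subtrajectory clustering is as hard to approximate as set cover, up to a constant factor.

\paragraph{Technical contribution.}
The lower bounds rest on fading copies. They use a feature of the Fr\'echet distance that has no analogue for fixed-length vectors: close curves can have very different numbers of vertices, so an exponentially large tree of copies collapses to a trajectory of polynomial size. The upper bound rests on the packing lemma. It applies to any fractional clustering, so any improvement in the radius of the candidate curves carries over.

\paragraph{Asymptotic improvements.}
The size bounds $O(k\ell\log k)$ and $O(k\log n)$ are both subsumed by $O(k\log(k\ell))$. In the worst case, the factor $\log(k\ell)$ can be improved by at most a constant unless $\mathrm{P}=\mathrm{NP}$. Our algorithm matches the running time of~\cite{HHO} up to logarithmic factors. It is slower than that of~\cite{CD25}, and its radius is $(12+\eps)\Delta$ rather than $4\Delta$.

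\paragraph{Future work.}
In fixed dimension, our lower bound is weaker by a factor $\log^{\eps}n$ and needs a stronger assumption than $\mathrm{P}\neq\mathrm{NP}$. We do not know whether $\Omega(\log n)$ is NP-hard in the plane. Our hard instances also have large $\ell$, so they do not determine the best factor when the reference curves are segments. Finally, it would be interesting to know whether size $O(k\log(k\ell))$ is possible with radius $4\Delta$.

\end{document}
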